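\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remas}[theo]{Remarks}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\G{{\bf G}_m}
\def\br{{\rm Br\,}}
\def\gal{{\rm Gal}}
\def\D{{\mathcal D}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareMathAlphabet{\cyrille}{U}{wncy}{m}{n}
\def\Sha{\cyrille X}

\title[A Chebotarev theorem for $p$-adic curves]{A Chebotarev theorem for $p$-adic curves and weak weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\noindent{\small{\bf Abstract.} We determine the decomposition groups of closed points in a Galois cover of $p$-adic curves, with no tameness assumption. We deduce a criterion, in terms of the cohomology of finite groups, for a connected reductive group over a $p$-adic function field to satisfy weak approximation outside finitely many places. When it fails, removing fewer than continuum many places does not help. The obstruction responsible for this exists on arbitrary smooth proper varieties.}\bigskip

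\section{Introduction}

Let $K$ be the function field of a curve $X$ over a finite extension of $\Q_p$. Harari, Scheiderer and Szamuely \cite{hss} computed the defect of weak approximation for a $K$-torus $T$ by means of a group $\Sha^2_\omega(T')$ attached to the dual torus. They showed that $T$ has {\em weak weak approximation}, that is, weak approximation outside a finite set of closed points, exactly when this group is finite. They also gave an example where it is infinite. This leaves open the question of which tori have the property. We answer it here, for all connected reductive groups and all $p$.

Over a number field the property always holds, because almost all decomposition groups in a finite Galois extension are cyclic. So the first task is to find the decomposition groups that occur over $K$. Call a {\em flag} the rank two valuation given by a component of the special fibre of a model and a place of the function field of that component.

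\begin{theo}{\rm (= Theorem \ref{cheb})}
Let $L|K$ be a finite Galois extension with group $\Gamma$. A subgroup $H\subset\Gamma$ is the decomposition group of an unramified closed point if and only if it fixes a flag of $L$ at which its tame inertia group is cyclic. In this case it occurs at continuum many closed points.
\end{theo}

Thus the wild inertia of a two-dimensional local field imposes no restriction. The tame inertia, which may have rank two, is the only obstacle to specializing it to a closed point.

The second ingredient is an obstruction that needs no group structure.

\begin{theo}{\rm (= Theorem \ref{obstr})}
Let $Z$ be a smooth proper $K$-variety. Assume that on one fibre of good reduction some Brauer class separates two rational points. Then there is a set of continuum many closed points of $X$ such that weak approximation for $Z$ fails at each pair of them.
\end{theo}

For groups we obtain a complete answer.

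\begin{theo}{\rm (see Theorem \ref{main})}
Let $G$ be a connected reductive $K$-group, $S$ the flasque torus in a flasque resolution of $G$, and $L|K$ a finite Galois extension splitting $S$. Then $G$ has weak weak approximation if and only if $H^1(H,\widehat S)=0$ for every subgroup $H\subset\gal(L|K)$ that fixes a flag of $L$ with cyclic tame inertia. In that case weak approximation holds at all places of good reduction.
\end{theo}

The scope of this note is narrower than that of \cite{hss}: it settles one question arising from that paper and does not supersede its duality theory. For general rationally connected varieties we fall short of a criterion, and have only a necessary condition and a sufficient one (Remarks \ref{final}).

The closest earlier results are Corollary 3.4 and Proposition 3.5 of \cite{hss}. That work was extended to quasi-split groups by Tian \cite{tian} and to homogeneous spaces by Linh \cite{linh}. The failure of the na\"{\i}ve Chebotarev theorem over $K$ is familiar from Saito's completely split coverings \cite{saito}. The idea of testing wild ramification on a surface by restriction to curves goes back to Deligne and Brylinski \cite{bry}. For the positive half of the criterion we rely on theorems of Koll\'ar and Hu, and on the known computation of $R$-equivalence over $p$-adic fields. These are recalled in Section \ref{groups}.

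\bigskip
\noindent{\bf Notation and conventions.}\smallskip

\noindent{\em Function fields.} We fix a finite extension $k|\Q_p$ and a smooth proper integral $k$-curve $X$ with function field $K$. A closed point $v\in X$ has residue field $\kappa(v)$ and defines a completion $K_v$. A $K$-variety $Z$ has {\em weak approximation at} a set $\Sigma$ of closed points if $Z(K)$ is dense in $\prod_{v\in\Sigma}Z(K_v)$.\smallskip

\noindent{\em Flags.} A {\em flag} of $K$ is a valuation $w$ composed of two valuations. The first is a discrete valuation $w_1$ extending the $p$-adic valuation of $k$, whose residue field $E$ is a global function field. The second is a place of $E$. The residue field of $w$ is finite. If a finite group $H$ of $k$-automorphisms fixes $w$, its inertia group $I$ is the kernel of its action on this finite field. The group $I$ has a normal Sylow $p$-subgroup $P$, and $I/P$ is the {\em tame inertia group}.\smallskip

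\noindent{\em Groups.} We write $\widehat S$ for the character module of a torus $S$. A {\em flasque resolution} of a connected reductive group $G$ is a central extension
\begin{equation}\label{res}
1\to S\to \widetilde G\to G\to 1
\end{equation}
in which $S$ is a flasque torus and $\widetilde G$ is an extension of a quasi-trivial torus by a semisimple simply connected group. Such resolutions exist (\cite{ct}, \S 3).

\section{Decomposition groups of closed points}

Let $L|K$ be a finite Galois extension with group $\Gamma$, and let $Y$ be the normalization of $X$ in $L$. Denote by $\D$ the set of stabilizers in $\Gamma$ of closed points of $Y$ that are unramified over $X$.

\begin{lem}\label{sub}
The set $\D$ is stable under passing to subgroups. Each of its members is a decomposition group above continuum many closed points of $X$.
\end{lem}

\begin{proof}
Let $y\in Y$ be unramified over $X$, and let $H$ be a subgroup of its stabilizer. The image $y'$ of $y$ in $Y/H$ has residue field $\kappa=\kappa(y)^H$. By Krasner's lemma, the fibre of $Y\to Y/H$ above any $\kappa$-point near $y'$ is isomorphic, as an $H$-torsor, to the spectrum of $\kappa(y)$.

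By the implicit function theorem the images of these points fill an open subset of $X(\kappa)$. Remove from it the finitely many closed nowhere dense subsets $X(\kappa_0)$ with $k\subset\kappa_0\subsetneq\kappa$. The remaining points give continuum many closed points with residue field $\kappa$ and decomposition group $H$.
\end{proof}

We shall use the standard normal form for Kummer classes of degree $p$. In a discretely valued field of residue characteristic $p$, call a nonzero element $g$ {\em reduced} if it is not the product of a $p$-th power and a unit with residue $1$. Equivalently, either its valuation is prime to $p$, or $g=c^pb$ for a unit $b$ whose residue is not a $p$-th power.

\begin{lem}\label{normal}
Let $(N,\nu)$ be a discretely valued field of mixed characteristic $(0,p)$ containing a primitive $p$-th root of unity $\zeta$. Put $\lambda=\zeta-1$. Each class in $N^\times/N^{\times p}$ has a representative $f$ of one of the following forms:
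\begin{enumerate}
\item[$a)$] $f=g$ with $g$ reduced;
\item[$b)$] $f=1+g$ with $g$ reduced and $0<\nu(g)<\nu(\lambda^p)$;
\item[$c)$] $f=1+\lambda^pa$ with $\nu(a)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside case $a)$ we may take $f=1+g$ with $\nu(g)>0$. Suppose that $\nu(g)<\nu(\lambda^p)$ and that $g$ is not reduced. Choose $c$ with $\nu(g-c^p)>\nu(g)$. As $\nu(c)<\nu(\lambda)$, we have $\nu(pc)>\nu(c^p)$. Dividing $f$ by $(1+c)^p$ therefore increases $\nu(g)$. After finitely many steps we reach $b)$ or $c)$.
\end{proof}

Recall also the identity
\begin{equation}\label{as}
\lambda^{-p}\bigl((1+\lambda B)^p-1\bigr)\equiv B^p-B\pmod\lambda
\end{equation}
in $\Z[\zeta][B]$. It shows that in a henselian valued extension of $N$, an element of type $c)$ is a $p$-th power exactly when $B^p-B=\bar a$ is solvable in the residue field.

\begin{theo}\label{cheb}
A subgroup $H\subset\Gamma$ belongs to $\D$ if and only if it fixes a flag of $L$ at which its tame inertia group is cyclic. In this case it occurs above continuum many closed points of $X$.
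\end{theo}

\begin{proof}
The last assertion is part of Lemma \ref{sub}.

Assume that $H$ is the stabilizer of an unramified point $y$. A local parameter $t\in K$ gives an $H$-equivariant embedding $L\subset\kappa(y)((t))$, with $H$ acting on the coefficients. Algebraic Laurent series converge near the origin. So for $j$ large, a finite set of generators of $L$, and hence all of $L$, lies in the fraction field of the Tate algebra $\kappa(y)\langle t/p^j\rangle$.

Compose the Gauss valuation of this field with the place at the origin of its residue field. The result induces an $H$-invariant flag $w$ of $L$. Choose $f\in L$ regular at $y$ such that $f(y)$ is a unit whose residue generates the finite residue field of $\kappa(y)$. For $j$ large, $f$ and $f(y)$ have the same residue. Thus $w$ and $\kappa(y)$ have the same residue field. The inertia group of $H$ at $w$ is then that of an extension of $p$-adic fields, so its tame quotient is cyclic.\smallskip

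Conversely, let $H$ fix a flag $w$, with inertia group $I$ and wild inertia group $P$, and assume that $I/P$ is cyclic of order $r$. By Lemma \ref{sub} it is enough to find infinitely many closed points of $Y$ fixed by $H$. We may therefore replace $K$ by $L^H$ and assume $H=\Gamma$. Then $w$ is the only extension to $L$ of its restriction to $K$.\smallskip

\noindent{\em Step 1: a sequence of closed points.} By resolution of singularities for arithmetic surfaces, $w_1$ is given by a component of the special fibre of a regular model of $X$ with strict normal crossings. Let $R$ be the local ring at the centre of $w$, and $\F_q$ its residue field. Choose regular parameters $(\varpi,x)$ such that $\varpi$ defines $w_1$ and $p$ is a unit times $\varpi^ex^{e'}$ with $e>0$. The completion of $E$ at the given place is $\F_q((x))$.

Put $u=1+x^m$, where $m>0$ is prime to $p$ and will be chosen in Step 3. For $n>0$ the ring
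$$R_n=R/(\varpi-x^nu)$$
is a discrete valuation ring with uniformizer $x$ and residue field $\F_q$, in which $p$ has valuation $en+e'$. It is therefore the ring of integers of $\kappa(v_n)$ for a closed point $v_n\in X$, and these points are distinct. Moreover
\begin{equation}\label{trunc}
R_n/x^nR_n=R/(\varpi,x^n)\cong\F_q[x]/(x^n).
\end{equation}

Let $K_1=L^P$. Identify the value group of $w$ on $K$ with $\Z^2$, using the basis $w(\varpi),w(x)$. The quotient of the value group of $K_1$ by $\Z^2$ is dual to $I/P$. It is thus generated by an element $(a_0,b_0)/r$ with $\gcd(a_0,b_0,r)=1$. As $p\nmid r$, there are infinitely many $n$ with
\begin{equation}\label{cong}
p\mid n,\qquad \gcd(a_0n+b_0,r)=1.
\end{equation}

Let $M$ be the ultraproduct of the fields $\kappa(v_n)$ for a nonprincipal ultrafilter on this set of integers. Evaluation embeds $K$ in $M$. We shall show that $[LM:M]=[L:K]$ for suitable $m$. The minimal polynomial of a primitive element of $L|K$ then remains irreducible over infinitely many $\kappa(v_n)$, which proves the theorem.

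The field $M$ carries two henselian valuations. The ultraproduct valuation has residue field $\F_q$, and its value group is an ultrapower ${}^*\Z$. Its coarsening $\nu$ has value group ${}^*\Z/\Z$, which is divisible. By (\ref{trunc}), the residue field of $\nu$ is $\F_q((x))$. The same formula shows that $\nu$ induces $w_1$ on $K$, and that the map of residue fields $E\to\F_q((x))$ is the natural one. In particular the ultraproduct valuation induces $w$.\smallskip

\noindent{\em Step 2: the tame part.} Consider $M_1=K_1M$ with the extension of the ultraproduct valuation. Its residue degree over $M$ is at least that of $K_1|K$, since $M$ and $K$ have the same residue field. Its value group contains $(a_0n+b_0)/r$, which has order $r$ modulo ${}^*\Z$ by (\ref{cong}). Hence $[M_1:M]=[K_1:K]$, and $M_1$ and $K_1$ have the same finite residue field.\smallskip

\noindent{\em Step 3: the wild part.} Put $K_2=K_1(\zeta)$ and $M_2=M_1(\zeta)$. These have degree prime to $p$ over $K_1$ and $M_1$, so $\gal(LK_2|K_2)=P$. It remains to prove that the subgroup $\gal(LM_2|M_2)$ is all of $P$.

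Let $V\subset K_2^\times/K_2^{\times p}$ be the finite group corresponding to the maximal elementary abelian quotient of $P$. A subgroup of the $p$-group $P$ that surjects onto this quotient equals $P$. So we must show that $V$ injects into $M_2^\times/M_2^{\times p}$.

The flag $w_2$ induced on $K_2$ by $M_2$ is one of the finitely many extensions of $w$. By coprimality of degrees it has a unique extension to $LK_2$. Hence no nontrivial class of $V$ becomes trivial in the henselization at $w_2$. Let $E_2$ be the residue field of the discrete valuation underlying $w_2$. As $K_2|K$ is tame at $w_2$, the extension $E_2|E$ is separable, and the ramification index $r'$ of this discrete valuation over $w_1$ is prime to $p$.

The extension $M_2|M$ is tame for the ultraproduct valuation, hence also for $\nu$. Since the value group of $\nu$ is divisible, it is unramified for $\nu$. Its residue field $F_2$ is therefore a finite separable extension of $\F_q((x))$, tamely ramified at $x$. By Step 2, the degree of $F_2$ over the completion of $E_2$ is prime to $p$.

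Divisibility also lets us write every $g\in M_2^\times$ as $c^pb$ with $b$ a unit for $\nu$. Setting $\delta(g)=d\bar b/\bar b$ gives a well-defined homomorphism
$$\delta:M_2^\times\to\Omega^1_{F_2}.$$
It vanishes on $p$-th powers and on units with residue $1$. In $M$ we have $\varpi=x^nu$, and $x^n$ is a $p$-th power by (\ref{cong}). Thus $\delta(\varpi)=du/u$.

Represent the nontrivial classes of $V$ as in Lemma \ref{normal}. For each reduced element $g$ that appears, write $g^{r'}=\varpi^ib$ with $b$ a unit for the discrete valuation of $K_2$. Then
\begin{equation}\label{form}
r'\delta(g)=i\,\frac{du}{u}+\frac{d\bar b}{\bar b}.
\end{equation}
The right-hand side lies in $\Omega^1_{E_2}$. This module embeds in $\Omega^1_{F_2}$, because both have basis $dx$.

If $p\mid i$, then $\bar b\notin E_2^p$ since $g$ is reduced, so (\ref{form}) is nonzero. If $p\nmid i$, it vanishes for at most one value of $m$, since $du/u$ has a zero of order $m-1$ at $x=0$. The representatives can be fixed in advance, independently of $m$, for each of the finitely many possible $w_2$. We may therefore choose $m$ so that $\delta(g)\neq0$ for all the elements $g$ concerned.

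We now check that no representative $f$ is a $p$-th power in $M_2$.

In case $a)$ this follows from $\delta(f)\neq0$.

In case $b)$ suppose $1+g=(1+c)^p$. The bounds on $\nu(g)$ force $0<\nu(c)<\nu(\lambda)$. Then $g/c^p$ is a unit with residue $1$, contradicting $\delta(g)\neq0$.

In case $c)$ the element $f$ is not a $p$-th power in the henselization at $w_2$. By (\ref{as}), the polynomial $B^p-B-\bar a$ has no root in the henselization of $E_2$ at the given place, and hence none in its completion. It acquires none in the extension $F_2$, whose degree is prime to $p$. By (\ref{as}) again, $f$ is not a $p$-th power in $M_2$.
\end{proof}

\begin{cor}
Every $p$-subgroup of $\Gamma$ that fixes a flag is the decomposition group of an unramified closed point. \qed
\end{cor}

\section{An obstruction to weak weak approximation}

The Brauer class in the next statement lives on a single fibre. It need not come from the generic fibre.

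\begin{theo}\label{obstr}
Let $U\subset X$ be a nonempty open subset, and $\mathcal Z\to U$ a smooth proper morphism with generic fibre $Z$. Assume that for some closed point $v\in U$ there are a class $\alpha\in\br\mathcal Z_v$ and points $A,B\in\mathcal Z_v(\kappa(v))$ with $\alpha(A)\neq\alpha(B)$.

Then there is a set $\Sigma\subset U$ of continuum many closed points such that $Z$ fails weak approximation at every two-element subset of $\Sigma$.
\end{theo}

\begin{proof}
Put $\kappa=\kappa(v)$, and lift $\alpha$ to $H^2(\mathcal Z_v,\mu_n)$ for some $n$. By proper base change it extends over the henselization at $v$, and hence over an \'etale neighbourhood $(U',v')$ with $\kappa(v')=\kappa$. We obtain an $n$-torsion class $\alpha'\in\br(\mathcal Z\times_UU')$ restricting to $\alpha$.

The group $H^2(U',\mu_n)$ is finite because $k$ is $p$-adic. So the $n$-torsion subgroup ${}_n\br U'$ is finite as well. Evaluation of a Brauer class is locally constant for the $p$-adic topology. There is therefore a neighbourhood $\Omega\subset U'(\kappa)$ of $v'$ on which {\em all} elements of ${}_n\br U'$ have constant evaluation.

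Shrink $\Omega$ so that the following two conditions hold.
\begin{itemize}
\item Its points map to pairwise distinct closed points of $U$, each with residue field $\kappa$. This is possible because $v$ is not defined over a proper subfield of $\kappa$.
\item There are continuous sections $z\mapsto A(z)$ and $z\mapsto B(z)$ over $\Omega$ through $A$ and $B$, along which $\alpha'$ has constant evaluation. This follows from smoothness and the implicit function theorem.
\end{itemize}
Let $\Sigma$ be the image of $\Omega$.

Take distinct $z_1,z_2\in\Omega$, with images $v_1,v_2$. By Hensel's lemma, lift $A(z_1)$ to $Z(K_{v_1})$ and $B(z_2)$ to $Z(K_{v_2})$. A $K$-point close to both lifts would extend, by properness, to a section $s$ over $U$ with the same reductions. The class $s^*\alpha'\in{}_n\br U'$ would then take the distinct values $\alpha(A)$ and $\alpha(B)$ at $z_1$ and $z_2$. This contradicts the choice of $\Omega$.
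\end{proof}

\section{Weak weak approximation for reductive groups}\label{groups}

We first state the known results to be used.\smallskip

\noindent (A) Let $G$ be a connected reductive group over a $p$-adic field $\kappa$, with a flasque resolution (\ref{res}). The coboundary map induces a bijection $G(\kappa)/R\to H^1(\kappa,S)$ (see \cite{ct}, \S 9, building on work of Gille and of Borovoi and Kunyavski\u{\i}).\smallskip

\noindent (B) A torsor under a flasque torus over a dense open subset of a smooth variety extends to the whole variety (\cite{cts}, Theorem 2.2).\smallskip

\noindent (C) On a smooth projective rationally connected variety over a $p$-adic field, the $R$-equivalence classes are open (\cite{ko1}, Corollary 1.5).\smallskip

\noindent (D) Let $\mathcal Z\to U$ be smooth and projective with rationally connected fibres, where $U\subset X$ is open, and let $Z$ be its generic fibre. Let $\Sigma\subset U$ be finite and $(A_v)\in\prod_{v\in\Sigma}Z(K_v)$. Suppose there is a point $A\in Z(K)$ whose reduction at each $v\in\Sigma$ is $R$-equivalent in $\mathcal Z_v(\kappa(v))$ to that of $A_v$. Then $(A_v)$ lies in the closure of $Z(K)$ (Hu \cite{hu}, building on Koll\'ar \cite{ko2} and Hassett--Tschinkel \cite{ht}).\medskip

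Now let $G$ be a connected reductive $K$-group. Fix a flasque resolution (\ref{res}), a finite Galois extension $L|K$ with group $\Gamma$ splitting $S$, and a smooth projective compactification $Z$ of $G$. Choose a nonempty open subset $U\subset X$ such that:
\begin{itemize}
\item $L|K$ is unramified over $U$;
\item (\ref{res}) extends to an exact sequence of reductive group schemes over $U$ whose fibres are flasque resolutions;
\item $Z$ extends to a smooth projective scheme $\mathcal Z\to U$ whose fibres are compactifications of the groups $G_v$.
\end{itemize}
Any sufficiently small $U$ will do, since flasque modules and permutation modules remain so on restriction to subgroups. We call the points of $U$ places of good reduction.

\begin{theo}\label{main}
The following are equivalent.
\begin{enumerate}
\item $G$ has weak approximation at the set of all closed points of $U$.
\item $G$ has weak weak approximation.
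\item $G$ has weak approximation outside a set of fewer than continuum many closed points.
\item $H^1(H,\widehat S)=0$ for each subgroup $H\subset\Gamma$ that fixes a flag of $L$ with cyclic tame inertia.
\end{enumerate}
In $(4)$ it is enough to test the $p$-subgroups fixing a flag and, for primes $\ell\neq p$, the $\ell$-subgroups fixing a flag with cyclic inertia.
\end{theo}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. As $G(K_v)$ is open and dense in $Z(K_v)$, weak approximation for $G$ and for $Z$ are equivalent.

For $v\in U$ with decomposition group $D_v$, local Tate duality gives a perfect pairing of finite groups
\begin{equation}\label{tate}
H^1(\kappa(v),S_v)\times H^1(D_v,\widehat S)\to\br\kappa(v)=\Q/\Z.
\end{equation}
Here we have used that $H^1(D_v,\widehat S)=H^1(\kappa(v),\widehat S)$, the module $\widehat S$ being torsion free.

Suppose that (4) fails for a subgroup $H$. By Theorem \ref{cheb} there is $v\in U$ with $D_v=H$. Choose a nonzero $a\in H^1(H,\widehat S)$. By (B), the torsor $\widetilde G_v\to G_v$ extends to a class $\tau\in H^1(\mathcal Z_v,S_v)$. Put $\alpha=a\cup\tau\in\br\mathcal Z_v$.

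The class $\alpha$ vanishes at the identity element. By (A), evaluation of $\tau$ maps $G_v(\kappa(v))$ onto $H^1(\kappa(v),S_v)$. So (\ref{tate}) shows that $\alpha$ is nonzero at some rational point. Theorem \ref{obstr} now provides continuum many closed points, at any two of which weak approximation fails. Hence (3) fails.

Suppose finally that (4) holds. By Theorem \ref{cheb}, we have $H^1(D_v,\widehat S)=0$ for all $v\in U$. By (\ref{tate}) and (A), $R$-equivalence is trivial on $G_v(\kappa(v))$. The variety $\mathcal Z_v$ is geometrically rational, and $G_v(\kappa(v))$ is dense in $\mathcal Z_v(\kappa(v))$. So (C) shows that $R$-equivalence is trivial on $\mathcal Z_v(\kappa(v))$. Applying (D) with $A$ the identity element gives (1).

The final assertion holds because $\D$ is stable under subgroups and $H^1(H,\widehat S)$ embeds in the product of the corresponding groups for the Sylow subgroups of $H$.
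\end{proof}

\begin{cor}
Let $T$ be a $K$-torus with dual torus $T'$. The group $\Sha^2_\omega(T')$ is finite if and only if condition $(4)$ holds for $T$. If $T$ is the norm one torus of a Galois extension $L|K$, the condition says that $H^3(H,\Z)=0$ for all $H\subset\gal(L|K)$ fixing a flag with cyclic tame inertia.
\end{cor}

\begin{proof}
Finiteness of $\Sha^2_\omega(T')$ is equivalent to weak weak approximation for $T$ (\cite{hss}, Corollary 3.4), so the first assertion follows from Theorem \ref{main}.

Over $L^H$, the norm one torus of $L|K$ is the product of a quasi-trivial torus and the norm one torus of $L|L^H$. Hence $H^1(H,\widehat S)\cong H^3(H,\Z)$ by (\cite{requ}, Proposition 7).
\end{proof}

\begin{remas}\label{final}\rm ${}$\smallskip

\noindent 1. The answer can depend on a congruence condition on $p$. Take $K=\Q_p(t)$ and the norm one torus of $L=K(\sqrt t,\sqrt{t-1})$. Weak weak approximation fails exactly when the full Galois group lies in $\D$. This means that $t$ and $t-1$ take independent values modulo squares at some closed point.

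For $p=2$ this happens at $t=3$. For odd $p$ the two classes are dependent unless $|t|<1$, in which case $t-1$ has the class of $-1$. So the torus has weak weak approximation if and only if $p\equiv1\pmod4$.\smallskip

\noindent 2. Let $Z$ be any smooth projective rationally connected $K$-variety with a rational point. By Theorem \ref{obstr}, weak weak approximation forces Brauer equivalence to be trivial on all good fibres. By (D), it holds when $R$-equivalence is trivial on all good fibres. For groups the two conditions agree, thanks to (A). We have not closed the gap between them in general.
\end{remas}

\end{document}
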